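\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cN{\mathcal{N}}
\newcommand\cM{\mathcal{M}}
\newcommand\cA{\mathcal{A}}
\newcommand\Rea{\mathrm{Re}\,}
\begin{document}

\begin{center}
{\bf Anomalous Powers in Perturbation Theory for Singular Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the expansion in $1/c$ of the energies of a system with a
$\delta$-function potential of large strength $c$. We extend Sen's
point-splitting prescription to all orders and to arbitrary Lipschitz regions.
For a non-degenerate level, we prove that the prescription is finite at a given
order exactly when the true energy has a Taylor expansion to that order, and
that it then gives the right answer. We then find where it stops. In a polygon
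or a convex polyhedron, an edge of angle $\pi/\nu$ produces a term of order
$c^{-2\nu}$, whose coefficient we obtain in closed form. As an application, we
show that the ground state energy of the $\delta$-function gas with unequal
masses has a non-analytic term between the fourth and sixth orders.
\end{abstract}

\section{Introduction}

A repulsive $\delta$-function of infinite strength acts as a hard wall, and it
is natural to expand around this limit in powers of the inverse strength $1/c$.
Sen \cite{sen} showed that the first order term comes from a $\delta''$
potential, and that the second order sum for this potential diverges. He then
used a point-splitting prescription to obtain the correct second order energy
in three solvable models, including the $\delta$-function Bose gas
\cite{lieb}. He asked whether the prescription can be continued to all orders,
and what form it takes for a region of arbitrary shape.

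We will address both questions. In Sec.~2, we formulate the prescription at
every order and prove a necessary and sufficient condition for it to work. It
works to all orders for smooth regions and for the Bose gas. In general it does
not, and Sec.~3 shows how an edge of the surface carrying the potential leads
to a non-analytic term. In Sec.~4, we find that for a polygonal or polyhedral
box this term is
\begin{equation}
-\frac{\nu}{2}\,\Gamma(\nu)^2\tan(\pi\nu)\;\cA\;c^{-2\nu}. \label{main}
\end{equation}
Here $\pi/\nu$ is the angle of the edge, and $\cA$ is the squared amplitude of
the unperturbed wave function at that edge. In Sec.~5, we turn to $N\ge3$
particles whose masses are not all equal. Their energy contains a term
$c^{-2\nu}$ with $4<2\nu<6$, which is multiplied by $\log c$ if $2\nu=5$.

Other regularisations of the $1/c$ expansion have been developed for particles
of equal mass \cite{sen2,granet}, and third order coefficients have been
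computed numerically for small trapped systems \cite{ghar}. The geometry of
three particles with unequal masses is discussed in \cite{mcg,dehk}. For a box,
the expansion of the eigenvalues has been proved to second order for smooth
regions \cite{belg} and to first order for Lipschitz regions \cite{ogn}. Those
two papers also cover degenerate levels, which we will not do. In planar
boundary value problems with a small parameter, corners are known to produce
logarithms and non-integer powers \cite{cd,ccdv}, so the exponent in
(\ref{main}) is the one that those methods suggest. To our knowledge, the
criterion at all orders, the coefficient in (\ref{main}) and the result for the
gas are new. The number of particles is fixed throughout.

We will use the maximum principle, local $L^p$ and Schauder estimates, and the
following known facts.
\begin{enumerate}
\item[(i)] If the Rayleigh quotient $R$ of a unit vector $\Psi$ is close to a
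simple eigenvalue $E$, then $|E-R|\le C\|(H-\lambda)\Psi\|^2$ for every real
$\lambda$, where $C$ depends only on the gap around $E$ \cite{kato}.
\item[(ii)] On a bounded Lipschitz region, a function $z\in H^1_0$ satisfies
$\|\partial_nz\|_{L^2}\le C\|\Delta z\|_{L^2}$ \cite{mclean}. For
$0\le\beta<1$, every $v$ satisfies
$\int {\rm dist}(x,\partial)^{-\beta}v^2\le C\|v\|^2_{H^{\beta/2}}$ \cite{gris}.
\item[(iii)] Near an interior point of an edge of angle $\pi/\nu$, a Dirichlet
eigenfunction equals $A(y)r^\nu\cos\nu\vartheta+o(r^\nu)$ with $A$ continuous
\cite{gris,dauge}. Here $y$ runs along the edge, and $r,\vartheta$ are
transverse polar coordinates, with $\vartheta=0$ on the bisector.
\end{enumerate}

\section{The $\delta$-function potential on a surface}

We treat two situations together. For a {\it box}, $\Omega$ is a bounded
Lipschitz region in $\mathbb R^D$, $\Sigma$ is its boundary, and $\gamma=1$. For
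a {\it gas}, $\Omega$ is a flat torus and $\Sigma$ is a finite union of
hyperplanes, each carrying a constant weight $\gamma>0$. We call the components
of $\Omega\setminus\Sigma$ cells. Let $U$ be a smooth potential, shifted so that
$U\ge1$. All functions are real. We write $(u,v)$ and $\|u\|$ for the product
and norm of $L^2(\Omega)$, and put $\langle f,g\rangle=\int_\Sigma\gamma fg$ and
$\|f\|_\Sigma^2=\langle f,f\rangle$.

With $a=1/c>0$, the Hamiltonian $H_a$ is defined on $H^1(\Omega)$ by the form
\begin{equation}
q_a(u,v)=q(u,v)+\frac1a\langle u,v\rangle,\qquad
q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Uuv).
\end{equation}
We abbreviate $q(u,u)$ to $q(u)$. Inside the cells $H_a$ acts as $H=-\Delta+U$,
and on $\Sigma$ it imposes $\psi=a\cN\psi$. Here $\gamma\cN\psi$ is the normal
derivative pointing away from $\Sigma$, summed over both sides in the case of
the gas. If $u\in H^1$ and $Hu\in L^2$ in each cell, we define $\cN u$ as the
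functional
\begin{equation}
\langle\cN u,v\rangle=(Hu,v)-q(u,v),\qquad v\in H^1(\Omega). \label{green}
\end{equation}

As $a\to0$, the eigenvalues increase to those of the Dirichlet problem in the
cells. Let $E(a)$ tend to a simple Dirichlet eigenvalue $E_0$, with normalised
eigenfunction $\psi_0$. If the problem has a finite group of symmetries, we may
work with invariant functions, and $E_0$ need only be simple among those.

Substituting power series in the eigenvalue problem gives, for $j\ge1$,
\begin{equation}
(H-E_0)\psi_j=\sum_{k=1}^jE_k\psi_{j-k},\qquad
\psi_j|_\Sigma=g_{j-1}\equiv\cN\psi_{j-1},\qquad(\psi_0,\psi_j)=0. \label{rec}
\end{equation}
This has a solution in $H^1$ exactly when $g_{j-1}$ is the trace of an $H^1$
function. The solution is then unique, and $E_j=-\langle g_0,g_{j-1}\rangle$.

To see the relation with \cite{sen}, take the product with a Dirichlet
eigenfunction $\varphi_l$ of energy $e_l$. We get
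\[
(e_l-E_0)(\varphi_l,\psi_j)=\langle\cN\varphi_l,\cN\psi_{j-1}\rangle
+\sum_{k=1}^jE_k(\varphi_l,\psi_{j-k}).
\]
This is the Rayleigh--Schr\"odinger recursion for a perturbation with matrix
elements $-a\langle\cN u,\cN v\rangle$, which is the $\delta''$ potential. The
sum over $l$ which builds $\psi_{j-1}$ is done inside the cells, and the
derivative on $\Sigma$ is taken afterwards. That order of operations is the
point-splitting prescription.

We say that the prescription is {\it finite at order $2n$} if
$\psi_0,\dots,\psi_n$ exist in $H^1$, and {\it finite at order $2n+1$} if in
addition $g_n\in L^2(\Sigma)$. We put
\[
\Phi=\sum_{j=0}^na^j\psi_j,\qquad R_n(a)=\frac{q_a(\Phi)}{\|\Phi\|^2}.
\]
Since $\Phi=O(a)$ on $\Sigma$, the function $R_n$ is analytic at $a=0$.

\begin{theorem}\label{t1}
Let $k\ge1$. There is a polynomial $P$ with $E(a)=P(a)+O(a^k)$ if and only if
the prescription is finite at order $k$. In that case
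\begin{equation}
E(a)=\begin{cases}R_n(a)+o(a^{2n}),&k=2n,\\
R_n(a)-a^{2n+1}\|g_n\|_\Sigma^2+o(a^{2n+1}),&k=2n+1.\end{cases} \label{taylor}
\end{equation}
\end{theorem}

\noindent{\it Proof.} Suppose that $\psi_0,\dots,\psi_n$ exist, and write
$g=g_n$. Define
\begin{equation}
T(a)=\max_v\,\{2\langle g,v\rangle-q_a(v)\}. \label{T}
\end{equation}
(For $n=0$, this is essentially the torsional rigidity of \cite{ogn}.) The
maximiser $w$ satisfies $q_a(w,v)=\langle g,v\rangle$, so that
$T=q_a(w)=\langle g,w\rangle$. The functions $w$ are bounded in $H^1$, and their
weak limits as $a\to0$ vanish on $\Sigma$. Hence $T(a)\to0$.

Let $z$ solve $Hz=w$ with Dirichlet conditions. Then
$q(z,w)=\langle g,z\rangle=0$, so (\ref{green}) and (ii) give
$\|w\|^2=\langle\cN z,w\rangle\le C\|w\|\,\|w\|_\Sigma$. Therefore
\begin{equation}
\|w\|^2\le CaT(a). \label{wbound}
\end{equation}

Put $\lambda=\sum_{j\le n}a^jE_j$ and $Q(u,v)=q_a(u,v)-\lambda(u,v)$. By
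(\ref{rec}),
\[
Q(\Phi,v)=a^{n+1}(f,v)-a^n\langle g,v\rangle,
\]
where $f$ stays bounded in $L^2$. In particular $Q(\Phi)=O(a^{n+1})$. The trial
function $\Psi=\Phi+a^nw$ lies in the domain of $H_a$, and
\begin{align*}
(H_a-\lambda)\Psi&=a^{n+1}f-a^n\lambda w,\\
Q(\Psi)&=Q(\Phi)-a^{2n}T+O\big(a^{2n}(a^2+\|w\|^2)\big).
\end{align*}
Also $\|\Psi\|^2=\|\Phi\|^2+O(a^n\|w\|)=1+O(a)$. For $n=0$, the last step uses
$g_0\in L^2$, which gives $T=O(a)$. Now (i) and (\ref{wbound}) yield
\begin{equation}
E(a)=R_n(a)-a^{2n}T(a)+O\big(a^{2n+1}(a+T(a))\big). \label{master}
\end{equation}
If $g\in L^2$, completing the square shows that
\begin{equation}
S(a)\equiv a\|g\|_\Sigma^2-T(a)
=\min_v\,\{q(v)+a^{-1}\|v-ag\|_\Sigma^2\}. \label{S}
\end{equation}
This is $o(a)$, because traces are dense in $L^2(\Sigma)$. We have thus proved
(\ref{taylor}).

For the converse, suppose that $E=P+O(a^k)$. By induction, we may assume that
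the prescription is finite at order $k-1$.

If $k=2n+1$, then (\ref{master}) says that $a^{2n}T\,(1+O(a))$ is an analytic
function up to $O(a^{2n+1})$. Since $T\to0$, this forces $T=O(a)$. Letting
$a\to0$ in $\langle g,v\rangle^2\le T\,q_a(v)$, we find that $g\in L^2$.

If $k=2n+2$, then $a^{2n}S$ is analytic up to $O(a^{2n+2})$. Since $S=o(a)$,
this forces $S=O(a^2)$. The minimisers in (\ref{S}), divided by $a$, are then
bounded in $H^1$, and their traces tend to $g$. So $g$ is a trace, and
$\psi_{n+1}$ exists. $\Box$

\medskip
For example, (\ref{taylor}) gives the third order coefficient
$-\|g_1\|_\Sigma^2-E_1\|\psi_1\|^2$. In the one-dimensional box of \cite{sen},
with $2m=1$ and $\psi_0=\sqrt2\sin px$ on $0<x<1$, we have
$\psi_1=\sqrt2\,[\,p(1-x)\cos px-\frac12\sin px\,]$. The coefficient is then
$\frac23p^4-4p^2$, in agreement with the exact condition
$\sqrt E\cot\sqrt E=-c$.

For a smooth box all the $\psi_j$ are smooth, so the prescription works to all
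orders. The converse part of the theorem settles the Bose gas on a circle.
Its Bethe equations \cite{lieb} and the implicit function theorem show that the
ground state energy is analytic at $a=0$. Hence point splitting is finite and
correct there at every order.

\section{The contribution of an edge}

From now on the cells are polyhedra. Their faces of codimension two will be
called edges. Let $Z$ be the union of the edges, and $d$ the distance from $Z$.
Near an interior point $y$ of an edge, $\Omega$ is the product of the edge and a
wedge or a plane, with coordinate $\xi$ and $r=|\xi|$. In this transverse plane,
$\Sigma$ consists of rays. If $D=2$, the edges are vertices and integrals over
$y$ are sums.

Let $0<\sigma<1$, and let $h$ be a function on the rays which is homogeneous of
degree $\sigma-1$. Using $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Sigma$ also
for the rays, we define
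\begin{equation}
M(h)=\begin{cases}
\displaystyle\sup_V\Big\{2\langle h,V\rangle-\int|\nabla V|^2-\|V\|_\Sigma^2\Big\},
&\sigma<\frac12,\\[2mm]
\displaystyle\sum_{\rm rays}\gamma\,h(1)^2,&\sigma=\frac12,\\[2mm]
\displaystyle-\inf_V\Big\{\int|\nabla V|^2+\|V-h\|_\Sigma^2\Big\},&\sigma>\frac12.
\end{cases} \label{M}
\end{equation}
The Poincar\'e inequality on arcs gives
$\int V^2/(1+r)^2\le C(\int|\nabla V|^2+\|V\|_\Sigma^2)$. The functions for which
the right side is finite therefore form a Hilbert space, in which those of
compact support are dense. In the first line of (\ref{M}), $V$ runs over this
space. In the last line, it runs over the translate of this space by a smooth
function which is a homogeneous extension of $h$ for large $r$. Both extrema are
finite and attained, and the extremal $W$ is characterised by
\begin{equation}
\Delta W=0\ \hbox{ off the rays},\qquad W-\cN W=h\ \hbox{ on the rays}. \label{EL}
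\end{equation}
If $h\ne0$, then $M(h)>0$ for $\sigma\le\frac12$ and $M(h)<0$ for
$\sigma>\frac12$.

\begin{proposition}\label{p2}
Suppose that $\psi_0,\dots,\psi_n$ exist, and that $g=g_n$ has the following two
properties.
\begin{enumerate}
\item[(A)] $|g|+d\,|\nabla g|\le Cd^{\,\sigma-1}$ on $\Sigma\setminus Z$.
\item[(B)] For almost every $y\in Z$, the functions
$\epsilon^{1-\sigma}g(y+\epsilon x)$ converge as $\epsilon\to0$, locally in $C^1$
away from the edge, to a function $h_y(\xi)$ homogeneous of degree $\sigma-1$.
\end{enumerate}
Put $\nu=n+\sigma$ and $\cM=\int_ZM(h_y)\,dy$. Then
\begin{equation}
E(a)=P(a)-(\cM+o(1))\times\begin{cases}a^{2\nu},&\sigma\ne\frac12,\\
a^{2\nu}\log(1/a),&\sigma=\frac12,\end{cases} \label{edge}
\end{equation}
where $P$ is the polynomial of degree less than $2\nu$ given by (\ref{taylor}).
\end{proposition}

\noindent{\it Proof.} By (\ref{master}), it is enough to find the leading
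behaviour of $T$ for $\sigma\le\frac12$ and of $S$ for $\sigma>\frac12$. Put
$[h]^2=\int_Z\sum_{\rm rays}h_y(1)^2dy$. Dominated convergence gives
\begin{equation}
\epsilon^{1-2\sigma}\int_{\Sigma,\ \epsilon<d<2\epsilon}(g^2+d^2|\nabla g|^2)
\le C[h]^2+o(1). \label{shell}
\end{equation}
Points within a distance $\delta$ of the boundaries of the edges contribute only
$O(\delta)$ here, by (A).

We need two estimates. First, we apply (ii) on each face and interpolate between
$\|v\|_\Sigma^2\le aq_a(v)$ and $\|v\|^2_{H^{1/2}}\le Cq_a(v)$. This gives
\begin{equation}
\int_\Sigma d^{-\beta}v^2\le Ca^{1-\beta}q_a(v),\qquad0\le\beta<1. \label{hardy}
\end{equation}
For $\sigma\le\frac12$, we choose $\beta>1-2\sigma$ and obtain
\begin{equation}
T^{1/2}\le C\Big(a^{1-\beta}\int_{d<a}d^\beta g^2\Big)^{1/2}
+\Big(a\int_{d>a}\gamma g^2\Big)^{1/2}. \label{up}
\end{equation}
Second, we cut $g$ off so that it vanishes for $d<a$ and is unchanged for
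$d>2a$. We continue it along the normal to each face, and cut it off again where
the distance from the face is a small multiple of $d$. The resulting function
$G$ satisfies
\begin{equation}
q(G)\le C\int_{\Sigma,\ d>a}(d^{-1}g^2+d\,|\nabla g|^2). \label{ext}
\end{equation}

If $\sigma=\frac12$, then (\ref{up}) and the trial function $aG$ in (\ref{T})
show that $T=a\int_{d>a}\gamma g^2+o(a\log(1/a))$. By (B), the integral equals
$(\cM+o(1))\log(1/a)$, as required.

Now let $\sigma\ne\frac12$, and let $X$ denote $T$ or $S$ as appropriate. We use
(\ref{up}) for $T$, and the trial function $aG$ for $S$. Summing (\ref{shell})
over dyadic values of $\epsilon$ gives
\[
\limsup_{a\to0}a^{-2\sigma}X\le C[h]^2 .
\]
Since $X^{1/2}$ is a seminorm in $g$, we may approximate $h_y$ in $L^2(dy)$. It
thus suffices to prove $a^{-2\sigma}X\to|\cM|$ for $g=\chi(r)h_y(\xi)$. Here
$h_y$ is smooth in $y$ and supported inside the edges, and $0\le\chi\le1$ is a
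cutoff which equals $1$ near $r=0$ and confines $g$ to disjoint tubes.

For $\sigma<\frac12$, take trial functions $a^\sigma V(\xi/a,y)$, with $V$ of
compact support and nearly optimal in (\ref{M}). The $y$-derivatives and $U$
contribute at relative order $a^2$, so $\liminf a^{-2\sigma}T\ge\cM$. In the
other direction, we apply (\ref{M}) to $\chi w$ in each transverse plane and use
(\ref{wbound}):
\[
T=\int\langle h_y,\chi w\rangle\,dy\le(a^{2\sigma}\cM)^{1/2}\,(T^{1/2}+C\|w\|)
\le(a^{2\sigma}\cM\,T)^{1/2}\,(1+C\sqrt a).
\]

For $\sigma>\frac12$, take trial functions $a^\sigma\chi(r)V(\xi/a,y)$, with $V$
nearly optimal and homogeneous for large $r$. The cutoff, the $y$-derivatives
and $U$ cost $O(a^2)$, so $\limsup a^{-2\sigma}S\le|\cM|$. In the other
direction, we keep in (\ref{S}) only the transverse gradient and the surface
term in the region $r<Ra$. This bounds $a^{-2\sigma}S$ from below by the
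integral over $y$ of the infimum in (\ref{M}) restricted to $r<R$. By weak
compactness, that infimum increases to $|M(h_y)|$ as $R\to\infty$. $\Box$

\section{A particle in a polygonal box}

We now take $U$ to be constant, and consider two kinds of box.
\begin{enumerate}
\item[(a)] $\Omega$ is a polygon, not necessarily convex, whose angles are not
all of the form $\pi/m$ with $m$ an integer. We let $\theta$ be the largest
angle which is not of this form.
\item[(b)] $\Omega$ is a convex polyhedron in any dimension, whose largest
dihedral angle $\theta$ is not of the form $\pi/m$.
\end{enumerate}
Put $\nu=\pi/\theta$. Let $\cA=\int A(y)^2dy$, where $A$ is the amplitude of
$\psi_0$ defined in (iii) and the integral runs over the edges of angle $\theta$.

\begin{theorem}\label{t3}
There is a polynomial $P$ of degree less than $2\nu$ such that
\begin{equation}
E(a)=P(a)-\frac\nu2\,\Gamma(\nu)^2\tan(\pi\nu)\,\cA\,a^{2\nu}+o(a^{2\nu}) \label{box1}
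\end{equation}
if $2\nu$ is not an integer, and
\begin{equation}
E(a)=P(a)-\Big(\frac\nu\pi\,\Gamma(\nu)^2\cA+o(1)\Big)\,a^{2\nu}\log(1/a) \label{box2}
\end{equation}
if $2\nu$ is an odd integer. For the ground state, $\cA>0$.
\end{theorem}

By Theorem \ref{t1}, point splitting for the ground state is therefore finite
exactly at the orders $k<2\nu$. For an L-shaped box, the anomalous term is
$3^{-1/2}\Gamma(2/3)^2\cA\,c^{-4/3}$, and even the second order does not exist.
For a regular hexagon, the term is $-\frac38\cA\,c^{-3}\log c$.

We write $\nu=n+\sigma$ with $0<\sigma<1$. To prove the theorem, we first verify
the hypotheses of Proposition \ref{p2}, and then calculate $M$.

\subsection{The wave functions near an edge}

Vertices of angle $\pi/m$ in a polygon are harmless. To see this, we use the
operator which underlies the Bethe ansatz \cite{gaud,gutk}. Reflections in the
two sides generate $m$ mirror lines. Let $n_1,\dots,n_m$ be their unit normals,
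directed towards the polygon, and write
\[
\prod_{l=1}^m(1+a\,\partial_{n_l})=\sum_ka^kG_k .
\]
Reflection in a side with normal $n_l$ permutes the other normals. If $\phi$ is
odd under all the reflections, the product therefore maps it to
$(1+a\partial_{n_l})\phi'$, with $\phi'$ odd across that side. This function
obeys the boundary condition, since $(1-a^2\partial_{n_l}^2)\phi'$ vanishes on
the side.

Suppose that near the vertex $\psi_i=\sum_kG_k\phi_{i-k}$ for $i<j$, where the
$\phi_i$ are smooth, odd, and obey the differential equations in (\ref{rec}).
Then $g_{j-1}$ is locally the trace of the smooth function
$\sum_{k\ge1}G_k\phi_{j-k}$. Subtracting this function from $\psi_j$ leaves a
function $\phi_j$ which vanishes on both sides and obeys the next differential
equation. Its odd extension is smooth. By induction, every $\psi_j$ which exists
is smooth at the vertex, so (A) and (B) hold there with $h=0$.

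If all the angles are of this form, the same argument shows that the
prescription works to all orders. Together with Theorem \ref{t3}, this
identifies the polygons whose ground state energy has a complete asymptotic
power series. They are the rectangles and the triangles with angles
$(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and
$(\frac\pi2,\frac\pi3,\frac\pi6)$.

Every remaining edge has an angle $\pi/\nu_e$ with $\nu_e\ge\nu$. We claim that,
away from the vertices just treated,
\begin{equation}
|\nabla^k\psi_j|\le C_k\,d^{\,\nu-j-k},\qquad0\le j\le n,\quad k\ge0. \label{bounds}
\end{equation}
In case (b), the whole box lies in the wedge of each edge. Moreover $d\le Cr$ in
the box, where $r$ is the distance from the affine span of that edge. It is
enough to bound $\psi_j$ in terms of each such $r$. In case (a), we argue in the
same way in a small disc around the vertex.

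The function $|\psi_0|$ is a subsolution for $-\Delta-E_0$, and it is at most
$C\cos\nu_e\vartheta$ on a small cylinder $r=r_0$. The maximum principle holds
inside a sufficiently thin cylinder. Comparison with
$J_{\nu_e}(\sqrt{E_0}\,r)\cos\nu_e\vartheta$ gives $|\psi_0|\le Cr^{\nu_e}$.
Schauder estimates on balls and half-balls of radius comparable to $d$ then give
(\ref{bounds}) for $j=0$.

Suppose that (\ref{bounds}) holds below some $j\le n$. Since $\nu-j>0$, the
extension used in (\ref{ext}) has finite energy for $g_{j-1}$ even without the
cutoff at $d=a$. Thus $\psi_j$ exists, and it is bounded because its data are.
For $0<s<\kappa<\nu_e$, we have
\begin{equation}
-\Delta(r^s\cos\kappa\vartheta)=(\kappa^2-s^2)\,r^{s-2}\cos\kappa\vartheta, \label{barrier}
\end{equation}
and $\cos\kappa\vartheta$ has a positive lower bound in the wedge. We use this
barrier successively with $s=\min(2,\nu-j)$, $\min(4,\nu-j),\dots$, each bound
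controlling the source term for the next. We reach $|\psi_j|\le Cr^{\nu-j}$, and
the Schauder estimates complete the induction.

Functions vanishing near $Z$ are dense in $H^1$. By (\ref{bounds}) and
(\ref{hardy}), the $g_j$ of (\ref{green}) are therefore the ordinary normal
derivatives. This proves (A).

For (B), consider $\epsilon^{j-\nu}\psi_j(y+\epsilon x)$. For $j=0$, it tends to
$u_0=A(y)r^\nu\cos\nu\vartheta$ if $\nu_e=\nu$, and to $u_0=0$ if $\nu_e>\nu$.
For $j\ge1$, (\ref{bounds}) gives compactness. Any limit $u_j$ is harmonic, is
bounded by $Cr^{\nu-j}$, and equals $\cN u_{j-1}$ on the faces. Such a function
is unique. Indeed, by (\ref{barrier}) with $\nu-j<s<\nu_e$, the difference of
two of them is at most $CR^{\nu-j-s}r^s$ in $r<R$, and we may let $R\to\infty$.
Hence $u_j$ is the solution which is homogeneous of degree $\nu-j$ in $\xi$, and
(B) holds with $h_y=\cN u_n$.

For the ground state, we compare $\psi_0$ from below with a small multiple of
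$I_\nu(pr)\cos\nu\vartheta\prod_i\cos\ell y_i$ in a small cylinder around a
point of the edge. Here $p^2=\sup U+(D-2)\ell^2$, and Hopf's lemma gives the
inequality on the curved surface. This shows that $A(y)>0$.

\subsection{The exact solution in a wedge}

Let $z=re^{i\vartheta}$ with $|\vartheta|<\alpha$, where $\alpha=\pi/2\nu$, and
take $A=1$. We have $\cN\,\Rea z^s=s\sin(s\alpha)\,r^{s-1}$. Hence
$u_j=p_j\Rea z^{\nu-j}$, where
\begin{equation}
p_j=\prod_{l=1}^j\frac{(\nu-l+1)\cos(l-1)\alpha}{\sin l\alpha},\qquad
h=p_n\,\sigma\cos(n\alpha)\,r^{\sigma-1}. \label{pj}
\end{equation}
If $\sigma=\frac12$, then $\alpha=\pi/(2n+1)$ and
$\prod_{l=1}^n\tan l\alpha=\sqrt{2\nu}$. This gives
$h(1)=\Gamma(\nu+1)/\sqrt{2\pi\nu}$ and $M=2h(1)^2=\nu\Gamma(\nu)^2/\pi$, which
proves (\ref{box2}).

Now suppose that $2\nu$ is not an integer. We solve (\ref{EL}) by a Laplace
integral, following the classical method for waves on a sloping beach and for
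the impedance wedge \cite{peters,mal}. For $|\arg k|<\alpha+\pi/2$, define
\begin{equation}
\log F(k)=-\frac1{2\pi i}\int_{\Rea s=1/2}
\frac{\pi\,k^s\,ds}{2s\cos(\pi s/2)\sin(\alpha s)} . \label{F}
\end{equation}
Without the factor $-1/\sin(\alpha s)$, the right side is the Mellin
representation of $\arctan k$. It follows that
${\rm Im}\log F(te^{-i\alpha})=\arctan t$, so that
\begin{equation}
(1-it)\,F(te^{-i\alpha})\ \hbox{ is real for }t>0. \label{real}
\end{equation}
Moving the contour to the left shows that $F=O(|k|^{-\nu})$ at infinity. Moving
it to the right, past the odd integers below $2\nu$ and the pole at $s=2\nu$,
gives
\begin{equation}
F(k)=\sum_{0\le j<2\nu}F_jk^j-\frac{k^{2\nu}}{2\cos\pi\nu}+O(|k|^{2\nu+\delta}) \label{small}
\end{equation}
for some $\delta>0$, with real $F_j$ and $F_0=1$. Note that $2\nu>n+1$. Inserting
(\ref{small}) in (\ref{real}), we find
$F_j\sin j\alpha=-F_{j-1}\cos(j-1)\alpha$. Therefore
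$p_j=F_j\,\Gamma(j-\nu)/\Gamma(-\nu)$.

We now define
\begin{equation}
W(z)=\Rea\frac1{\Gamma(-\nu)}\int_0^{\infty e^{-i\vartheta}}e^{-kz}\,k^{-\nu-1}
\Big[F(k)-\sum_{j=0}^nF_jk^j\Big]dk . \label{W}
\end{equation}
This is harmonic and even in $\vartheta$. Near the origin it is bounded, and its
gradient is $O(r^{\sigma-1})$.

On the ray $\vartheta=\alpha$, put $k=te^{-i\alpha}$. Then
$k^{-\nu-1}dk=i\,t^{-\nu-1}dt$, and $1-\cN$ multiplies the integrand by $1-it$.
The term containing $F$ drops out by (\ref{real}). The polynomial terms cancel
by the recursion for $F_j$, except for the one of highest degree. We are left
with
\[
W-\cN W=-\frac{F_n\cos n\alpha}{\Gamma(-\nu)}\int_0^\infty e^{-tr}t^{-\sigma}dt=h .
\]
For large $r$, Watson's lemma and (\ref{small}) give
\begin{equation}
W=\sum_{n<j<2\nu}p_j\Rea z^{\nu-j}+\tau\,\Rea z^{-\nu}+O(r^{-\nu-\delta}), \label{large}
\end{equation}
with the corresponding expansion for $\nabla W$. The reflection formula for the
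gamma function shows that
\[
\tau=-\frac{\Gamma(\nu)}{2\cos(\pi\nu)\,\Gamma(-\nu)}
=\frac{\nu}{2\pi}\,\Gamma(\nu)^2\tan\pi\nu .
\]
In particular $W=O(r^{\sigma-1})$ and $\nabla W=O(r^{\sigma-2})$ at infinity. So
$W$ is admissible in (\ref{M}), and it is the extremal.

Integration by parts gives $M=\langle h,W\rangle$ for $\sigma<\frac12$, and
$M=\langle h,W-h\rangle$ for $\sigma>\frac12$. In both cases, $M$ is the
constant term in the large $R$ expansion of the integral of $hW$ over the rays
up to $r=R$.

To find this term, let $u=u_0+\dots+u_n$, so that $u-\cN u=-h$ on the rays.
Green's identity for $u$ and $W$ reads
\[
\int_{{\rm rays},\ r<R}h\,(u+W)=\int_{-\alpha}^{\alpha}
(W\partial_ru-u\,\partial_rW)\big|_{r=R}\;R\,d\vartheta .
\]
On the left, $hu$ produces only positive powers of $R$. On the right, the sum in
(\ref{large}) produces powers $R^{2\nu-l}$ with integer $l$, and none of these
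is constant. The only constant comes from $u_0$ and $\tau\,\Rea z^{-\nu}$, and
it equals $2\nu\alpha\tau=\pi\tau$. Hence
\begin{equation}
M=\frac\nu2\,\Gamma(\nu)^2\tan\pi\nu ,
\end{equation}
and Theorem \ref{t3} is proved. The sign of $M$ agrees with (\ref{M}). Its poles
at half-integer $\nu$ have exactly the residues needed to reproduce the
logarithm in (\ref{box2}), which was calculated independently.

\section{The $\delta$-function gas with unequal masses}

We now consider $N\ge3$ particles on a circle, with the Hamiltonian
\begin{equation}
-\sum_i\frac1{2m_i}\frac{\partial^2}{\partial x_i^2}+U(x_1,\dots,x_N)
+c\sum_{i<j}b_{ij}\,\delta(x_i-x_j),\qquad b_{ij}>0 .
\end{equation}
In the coordinates $\sqrt{2m_i}\,x_i$, this is the gas of Sec.~2, with
$\gamma=b_{ij}\sqrt{2m_im_j/(m_i+m_j)}$ on the hyperplane $x_i=x_j$. The cells
are the cyclic orderings of the particles, and they are convex when lifted to
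$\mathbb R^N$.

There are two kinds of edge. Where two disjoint pairs collide, the angle is
$\pi/2$. Where three consecutive particles $1,2,3$ collide, the scalar product
of the two normals gives an acute angle, with
\begin{equation}
\tan^2\theta_{123}=\frac{m_2}{m_1}+\frac{m_2}{m_3}+\frac{m_2^2}{m_1m_3}. \label{angle}
\end{equation}

We assume that the cyclic orderings of lowest energy at $c=\infty$ are all
related by symmetries of the Hamiltonian, namely permutations of identical
particles and reflection. For $U=0$, this holds automatically for any three
particles. It also holds for one impurity among any number of identical bosons.
Let $\theta=\pi/\nu$ be the largest of the angles (\ref{angle}) in such an
ordering.

\begin{theorem}\label{t4}
If the masses are not all equal, then $2<\nu<3$, and the ground state energy has
the form (\ref{edge}) with $\cM\ne0$. We have $\cM>0$ for $\nu\le\frac52$ and
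$\cM<0$ for $\nu>\frac52$. Point splitting is thus correct through fourth order.
It is finite at fifth order exactly when $\nu>\frac52$, and it is never finite
at sixth order.
\end{theorem}

\noindent{\it Proof.} In any cyclic ordering, some heaviest particle has a
lighter neighbour. With that particle in the middle, (\ref{angle}) exceeds $3$.
So $\pi/3<\theta<\pi/2$, and we have $n=2$ and $\sigma=\nu-2$. The ground state
is positive and hence invariant under the symmetries. By our assumption, $E_0$
is simple among invariant functions.

Let $\rho$ be the distance from the set where three particles coincide. Every
cell has acute angles on that set, and $\nu-1<2$. The comparison arguments of
Sec.~4.1 therefore apply in every cell, with $\rho$ in place of $d$. They give
$|\psi_0|\le C\rho^\nu$. For $j=1,2$, they give $|\psi_j|\le C\rho^{\nu-j}$ as
soon as $g_{j-1}$ is known to be a trace of size $O(\rho^{\nu-j})$. What is new
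is the estimate of derivatives near the right-angled edges.

Away from triple collisions, we cover $\Omega$ by cubes of side comparable to
$\rho$, in which $\Sigma$ consists of coordinate hyperplanes $t_i=0$ through the
centre. We rescale such a cube to unit size and divide $\psi_j$ by the
$(\nu-j)$th power of its side. With $s_i$ the reflection of $t_i$, we define on
each orthant
\[
\cN_iv=\gamma_i^{-1}\,{\rm sgn}(t_i)\,\partial_i(v+v\circ s_i).
\]
These operators commute, and $\cN_i$ reduces to $\cN$ on $t_i=0$. If $v$
vanishes on another hyperplane $t_l=0$, so does $\cN_iv$. In what follows
$p<\infty$ is arbitrary, and the estimates hold on each orthant of slightly
smaller cubes, with uniform constants.

Odd reflection gives $\psi_0\in W^{3,p}$. The function
\[
f_1=\sum_i\cN_i\psi_0
\]
lies in $W^{2,p}$, has a bounded Laplacian, and equals $g_0$ on $\Sigma$. We
undo the scaling and join these local functions by a partition of unity. The
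result has finite energy because $\nu-1>0$. So $\psi_1$ exists and is
$O(\rho^{\nu-1})$. The difference $\phi_1=\psi_1-f_1$ vanishes on $\Sigma$, and
odd reflection gives $\phi_1\in W^{2,p}$.

Next, the equation for $\psi_0$ shows that $\cN_i^2\psi_0=0$ on $t_i=0$.
Consequently
\[
f_2=\sum_i\cN_i\phi_1+\sum_{i<l}\cN_i\cN_l\psi_0
\]
lies in $W^{1,p}$ and equals $g_1$ on $\Sigma$. As before, since $\nu-2>0$, it
follows that $\psi_2$ exists and is $O(\rho^{\nu-2})$. Odd reflection of
$\psi_2-f_2$ gives $\psi_2\in W^{1,p}$.

Thus $\psi_j\in C^{2-j,\beta}$ on each orthant for every $\beta<1$. On half-balls
of radius comparable to $d$, we subtract from $\psi_j$ its Taylor polynomial of
degree $2-j$, and apply the Schauder estimates for $j=0,1,2$ in turn. In the
original variables, this yields
\[
|g_2|+d\,|\nabla g_2|\le C\rho^{\,\sigma-\beta}d^{\,\beta-1}.
\]
We choose $\beta>\sigma$. Since $d\le\rho$, this proves (A). It also proves (B),
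with $h_y=0$, on the right-angled edges.

At an interior point of a triple edge, the transverse plane is divided into six
acute wedges, and the limiting argument of Sec.~4.1 applies in each. Here $u_0$
equals $Ar^\nu\cos\nu\vartheta$, with $A>0$, in those wedges of angle $\theta$
which belong to a lowest ordering. It vanishes in the others. We obtain (B) with
$h_y=\cN u_2$.

It remains to show that $h_y\ne0$ whenever $u_0\ne0$. Suppose that $u_j\ne0$ but
$\cN u_j=0$. Then $u_j$ is harmonic across all six rays. It is therefore a
non-zero harmonic function in the punctured plane which is homogeneous of the
non-integer degree $\nu-j$, and this is impossible. Applying this for $j=0,1,2$
gives $h_y\ne0$. The value of $M(h_y)$ is then non-zero, with the sign stated
after (\ref{EL}). Proposition \ref{p2} and Theorem \ref{t1} complete the proof.
$\Box$

\medskip
As an example, take the Bose gas of \cite{sen} and multiply the mass of one
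particle by $\kappa$. For every $N\ge3$, Eq.~(\ref{angle}) gives
\[
\cos\theta=\frac1{1+\kappa}\quad(\kappa>1),\qquad
\cos^2\theta=\frac{\kappa}{2(1+\kappa)}\quad(\kappa<1).
\]
At $\kappa=1$ the series in $1/c$ converges. For every other $\kappa$, there is
a term of order $c^{-2\pi/\theta}$. At $\kappa=\sqrt5$ and $\kappa=\sqrt5-2$,
where $\theta=2\pi/5$, this term is replaced by $c^{-5}\log c$.

\section{Outlook}

For the gas, we have determined the exponent and the sign of the anomalous term,
but its coefficient is given by the variational problem (\ref{M}). The six rays
couple neighbouring wedges, so the analogue of (\ref{real}) is a matrix problem.
It would be useful to know for which masses it can be solved in closed form.

We have also stopped at the first non-analytic term. Later terms should involve
the other edges and the corners of higher codimension. In a non-convex
polyhedron, such a corner may even dominate. Eq.~(\ref{master}) still holds in
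that case, and the question is reduced to the behaviour of $T(a)$.

Finally, our estimates are not uniform in the number of particles. We do not
know whether the power $c^{-2\nu}$ survives in the energy per particle of a
mixture in the thermodynamic limit.

\end{document}
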